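\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{brouwer}{Brouwer's Fixed Point Theorem}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\sprod}[2]{\left\langle #1, #2\right\rangle}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\begin{center}
{\huge\textbf{\itshape A Short Proof of the\\[2mm] Uneven Ham Sandwich Theorem}}
\bigskip

{\large\itshape Claude. Autonomous unpublished manuscript}
\end{center}
\bigskip

\begin{abstract}
Take $n$ continuous probability measures $\mu_i$ on $\RR^n$ and a ratio $\alpha_i\in[0,1]$ for each of them. Is there one half-space that has $\mu_i$-measure $\alpha_i$ for every $i$? Breuer gave the following criterion. For every $i$ and every direction $v$, mark a point $f_i(v)$ on a hyperplane with normal $v$ that cuts off the correct share of $\mu_i$. If the images of $f_1,\ldots,f_n$ are bounded and can be separated by hyperplanes, the answer is yes.

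We derive this theorem in full from Brouwer's fixed point theorem for a simplex. Including its two elementary lemmas, the proof takes about a page, and it needs no approximation or general position argument. It also shows that the boundedness assumption can be dropped.
\end{abstract}

\section{Introduction}

However the bread, ham and cheese of a sandwich are arranged, one straight cut can halve all three. Writing $[n]=\{1,\ldots,n\}$, the statement in dimension $n$ is this.

\begin{theorem}
Any $n$ continuous probability measures $\mu_1,\ldots,\mu_n$ on $\RR^n$ admit a half-space $H^+$ with $\mu_i(H^+)=\frac12$ for every $i\in[n]$.
\end{theorem}

This is the ham sandwich theorem of Steinhaus, Banach, and Stone and Tukey \cite{st-42}. Its history is told in \cite{bz-04}, and \cite{rs-22} surveys the field that grew out of it.

If $\frac12$ is replaced by arbitrary ratios $\alpha_1,\ldots,\alpha_n$, the statement becomes false, as one sees by taking $\mu_1=\mu_2$ and $\alpha_1\neq\alpha_2$. The following authors restore it under a separation hypothesis.

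Bárány, Hubard and Jerónimo \cite{bhj-08} treat measures whose supports have compact, separated convex hulls $K_i$. They apply Brouwer's theorem on $K_1\times\cdots\times K_n$. A tuple of points spans a hyperplane, and it is sent to the Steiner points of the parallel sections of the $K_i$ that cut off the right shares. This requires the continuity of the cutting hyperplanes, of the sections and of the Steiner point. The ratios $0$ and $1$ are then reached by a limit, and measures that vanish on a slab by a further reduction. Earlier, Klee, Lewis and Von Hohenbalken \cite{klh-96} had obtained common supporting hyperplanes of such sets from Kakutani's theorem.

Breuer \cite{b-10} allows the supports to overlap and to be unbounded. He records the hyperplanes that cut $\mu_i$ correctly by an auxiliary function $f_i$, and asks only that the images of the $f_i$ be bounded and separated. His proof encloses the images in cells of a hyperplane arrangement and builds $3^n$ polyhedral cones from them. It removes a half-plane from these cones, checks that what remains is contractible, and maps a cube into it face by face. The Poincaré-Miranda theorem then gives the cut. For a related result with a different relaxation of separated supports, see Karasev \cite{k-09}.

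Soberón and Takahashi \cite{st-21} give a short proof for separated supports. They take as known the existence of $2^n$ common tangent hyperplanes, which corresponds to the ratios $\alpha_i\in\{0,1\}$, interpolate between these, and finish with a degree argument.

Borzechowski, Haslebacher, Hoang, Schnider and Weber \cite{bhhsw-26} give two proofs of the version for finite point sets. One combines the theorem of \cite{bhj-08} with unique sink orientations. The other embeds a cube in the dual arrangement and uses the Poincaré-Miranda theorem, and it also works under a weaker separation condition.

The aim of this note is a proof of Breuer's theorem that needs less than any of these arguments, including those for separated supports. Its only topological input is Brouwer's theorem, and its only geometric input is that $n$ affinely independent points span a hyperplane. It runs as follows. If a hyperplane with normal $v$ cuts $\mu_i$ wrongly, then $f_i(v)$ lies on the side towards which it ought to move. We collect this information for all $i$ in a single sum, which is affine in the points $f_i(v)$. If every hyperplane were wrong, Brouwer's theorem would produce an average of such sums that is both positive and zero.

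Two ingredients are borrowed. The idea of passing from points to the hyperplane they span and back, and taking a fixed point, is that of \cite{bhj-08}; compare \cite{klh-96}. The use of a finite subcover and a partition of unity to feed a discontinuous choice into Brouwer's theorem is Browder's \cite{br-68}; see also Fan \cite{f-61}. What is new here, as far as we know, is the sum \eqref{eq:phi} that lets the two work together.

Section \ref{sec:definitions} fixes notation. Sections \ref{sec:aux} and \ref{sec:sep} explain the two hypotheses and draw one consequence from each. The theorem is stated in section \ref{sec:main} and, after Brouwer's theorem is recalled in section \ref{sec:tool}, proved in section \ref{sec:proof}. The last two sections are not needed for the proof. Section \ref{sec:unbounded} removes the boundedness assumption, and section \ref{sec:transversal} recovers the existence theorem of \cite{bhj-08}.

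\section{Definitions}
\label{sec:definitions}

An \emph{oriented hyperplane} is a pair $H=(v,\lambda)\in S^{n-1}\times\RR$, and $v$ is its \emph{normal}. Its signed distance function and its positive half-space are
\[
d_H(x)=\sprod{v}{x}-\lambda,\qquad H^+=H^+_{v,\lambda}=\{x\in\RR^n: d_H(x)\geq0\}.
\]
We say that $H$ \emph{passes through} $x$ if $d_H(x)=0$.

As in \cite{b-10}, a Borel probability measure is called \emph{continuous} if it vanishes on Lebesgue null sets. We will only use that it vanishes on hyperplanes. Given such measures $\mu_1,\ldots,\mu_n$ and ratios $\alpha_1,\ldots,\alpha_n\in[0,1]$, put
\[
p_i(H)=\mu_i(H^+)-\alpha_i .
\]
We call $H$ a \emph{splitting} if $p_1(H)=\cdots=p_n(H)=0$. Each $p_i$ is continuous by dominated convergence: if $H_k\to H$, the indicator functions of the $H_k^+$ converge to that of $H^+$ outside the null set $\{d_H=0\}$.

\section{Auxiliary Functions}
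\label{sec:aux}

An \emph{auxiliary function} for $\mu_i$ and $\alpha_i$ is any map $f_i:S^{n-1}\to\RR^n$, continuous or not, such that
\[
\mu_i\bigl(H^+_{v,\sprod{v}{f_i(v)}}\bigr)=\alpha_i\quad\text{for every }v\in S^{n-1}.
\]
It tells a wrongly placed hyperplane which way to move.

\begin{lemma}
\label{lem:sign}
Let $f_i$ be an auxiliary function for $\mu_i$ and $\alpha_i$. If $H=(v,\lambda)$ has $p_i(H)\neq0$, then $p_i(H)\,d_H(f_i(v))>0$.
\end{lemma}

\begin{proof}
For fixed $v$, the function $\lambda\mapsto p_i(v,\lambda)$ is non-increasing and vanishes at $\sprod{v}{f_i(v)}$. So it can be positive only for $\lambda<\sprod{v}{f_i(v)}$ and negative only for $\lambda>\sprod{v}{f_i(v)}$.
\end{proof}

\section{Separability}
\label{sec:sep}

Sets $S_1,\ldots,S_n\subset\RR^n$ \emph{can be separated} if for every choice of signs $\sigma:[n]\to\{-1,+1\}$ some oriented hyperplane $H$ satisfies $\sigma(i)\,d_H(x)>0$ for all $i\in[n]$ and $x\in S_i$. The following consequence is standard; see \cite[Section 2]{bhj-08}.

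\begin{lemma}
\label{lem:span}
If $S_1,\ldots,S_n$ can be separated, there is a continuous map
\[
h:\conv S_1\times\cdots\times\conv S_n\to S^{n-1}\times\RR
\]
such that $h(x_1,\ldots,x_n)$ passes through $x_1,\ldots,x_n$.
\end{lemma}

\begin{proof}
Any points $x_i\in\conv S_i$ are affinely independent. Otherwise $\sum c_ix_i=0$ and $\sum c_i=0$ for some $c\neq0$, and then $\sum c_i\,d_H(x_i)=0$ for every $H$. But this sum is positive if $H$ separates the $S_i$ according to the signs of the $c_i$.

Hence the vector $w$ defined by $\sprod{w}{z}=\det(x_2-x_1,\ldots,x_n-x_1,z)$ for $z\in\RR^n$ is non-zero. It is orthogonal to all $x_i-x_1$ and depends continuously on the $x_i$. Put $v=w/|w|$ and $h(x_1,\ldots,x_n)=(v,\sprod{v}{x_1})$.
\end{proof}

\section{The Main Result}
\label{sec:main}

\begin{theorem}[Breuer \cite{b-10}]
\label{thm:main}
For each $i\in[n]$ let $\mu_i$ be a continuous probability measure on $\RR^n$, let $\alpha_i\in[0,1]$, and let $f_i$ be an auxiliary function for $\mu_i$ and $\alpha_i$. Suppose that the sets $\Im f_1,\ldots,\Im f_n$ are bounded and can be separated. Then some oriented hyperplane $H$ satisfies $\mu_i(H^+)=\alpha_i$ for every $i\in[n]$.
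\end{theorem}

Nothing is assumed about the supports of the $\mu_i$. The $f_i$ may be discontinuous, and the closures of their images may touch.

\section{The Topological Tool}
\label{sec:tool}

For $m\geq1$ let $\Delta_m=\{t\in\RR^m: t_j\geq0,\ t_1+\cdots+t_m=1\}$. We use the classical theorem of \cite{brouwer} in this form.

\begin{brouwer}
Every continuous map $\Delta_m\to\Delta_m$ has a fixed point.
\end{brouwer}

\section{Proof of Main Result}
\label{sec:proof}

Choose $R$ such that all $\Im f_i$ lie in the ball of radius $R$ about the origin. The oriented hyperplanes that meet this ball form the compact set $X=S^{n-1}\times[-R,R]$. Suppose that $X$ contains no splitting.

\paragraph{From hyperplanes to weights.}
For each fixed $u\in S^{n-1}$ the function
\begin{equation}
\label{eq:phi}
\Phi_u(H)=\sum_{i=1}^n p_i(H)\,d_H(f_i(u))
\end{equation}
is continuous in $H$. If $H\in X$ has normal $v$, then $\Phi_v(H)>0$ by lemma \ref{lem:sign}, since not all $p_i(H)$ vanish. So the open sets $\{\Phi_u>0\}$ cover $X$, and finitely many of them suffice, say those of $u_1,\ldots,u_m$. We therefore get a continuous map $g:X\to\Delta_m$ by putting
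\[
g_j(H)=\frac{\max\{\Phi_{u_j}(H),0\}}{\sum_{k=1}^m\max\{\Phi_{u_k}(H),0\}}.
\]

\paragraph{From weights to hyperplanes.}
For $t\in\Delta_m$ put
\[
x_i(t)=\sum_{j=1}^m t_j\,f_i(u_j)\in\conv\Im f_i .
\]
By lemma \ref{lem:span}, the hyperplane $H(t)=h(x_1(t),\ldots,x_n(t))$ depends continuously on $t$ and passes through all $x_i(t)$. It belongs to $X$ because $|x_1(t)|\leq R$.

\paragraph{The fixed point.}
By Brouwer's theorem there is a $t\in\Delta_m$ with $t=g(H(t))$. Write $H=H(t)$. By the definition of $g$ we have $\Phi_{u_j}(H)>0$ whenever $t_j>0$. Since $d_H$ is affine and vanishes at every $x_i(t)$,
\[
0<\sum_{j=1}^m t_j\,\Phi_{u_j}(H)=\sum_{i=1}^n p_i(H)\,d_H(x_i(t))=0 .
\]
This contradiction proves theorem \ref{thm:main}.\qed

\section{Unbounded Auxiliary Functions}
\label{sec:unbounded}

Boundedness served only to place the hyperplanes $H(t)$ in a compact set chosen in advance. The usual sphere of half-spaces does this equally well.

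\begin{prop}
Theorem \ref{thm:main} holds without the assumption that the sets $\Im f_i$ are bounded.
\end{prop}

\begin{proof}
If all $\alpha_i$ are $0$, then $(v,\max_i\sprod{v}{f_i(v)})$ is a splitting for any $v$. If all $\alpha_i$ are $1$, take the minimum instead. Suppose that neither is the case and that there is no splitting.

Let $X$ be the unit sphere of $\RR^n\times\RR$. For $H=(v,\lambda)\in X$ define $d_H$, $H^+$, $p_i$ and $\Phi_u$ by the same formulas as before. The set $\{d_H=0\}$ is a hyperplane or empty, so $p_i$ and $\Phi_u$ are still continuous. Scaling $(v,\lambda)$ by a positive factor changes neither $H^+$ nor the signs of $d_H$ and $\Phi_u$. So lemma \ref{lem:sign} gives $\Phi_{v/|v|}(H)>0$ whenever $v\neq0$. At the two remaining points of $X$ we have, for every $u$,
\[
\Phi_u(0,1)=\sum_{i=1}^n\alpha_i>0,\qquad \Phi_u(0,-1)=\sum_{i=1}^n(1-\alpha_i)>0 .
\]
Thus the sets $\{\Phi_u>0\}$ again cover $X$. The rest of section \ref{sec:proof} applies, with $H(t)$ scaled to lie in $X$.
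\end{proof}

\section{Transversal Splittings}
\label{sec:transversal}

A smaller choice of $X$ gives information on where the splitting lies. The existence of a splitting in the next statement is one of the corollaries in \cite{b-10}. The case $\mu_i(K_i)=1$, including the control of the orientation, is the existence theorem of \cite{bhj-08}.

\begin{prop}
Let $\mu_i$ and $\alpha_i$ be as in section \ref{sec:definitions}. Let $K_1,\ldots,K_n$ be compact convex sets that can be separated and satisfy $\mu_i(K_i)\geq\max\{\alpha_i,1-\alpha_i\}$. Let $h$ be the map of lemma \ref{lem:span} for these sets, or the same map with the orientation reversed. Then $h(x_1,\ldots,x_n)$ is a splitting for some points $x_i\in K_i$.
\end{prop}

\begin{proof}
Fix $i$ and $v$, and consider the continuous function $y\mapsto\mu_i(H^+_{v,\sprod{v}{y}})$ on $K_i$. Where $\sprod{v}{y}$ is smallest, its value is at least $\mu_i(K_i)\geq\alpha_i$. Where $\sprod{v}{y}$ is largest, its value is at most $1-\mu_i(K_i)\leq\alpha_i$. So it equals $\alpha_i$ at some point $f_i(v)\in K_i$. This defines auxiliary functions with $\Im f_i\subset K_i$.

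Now run the proof of section \ref{sec:proof} with $X=h(K_1\times\cdots\times K_n)$. This set is compact and contains every $H(t)$, so it contains a splitting.
\end{proof}

Under further assumptions on the measures, \cite{bhj-08} also shows that this splitting is unique. The argument given here concerns existence only.

\end{document}
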